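# Algebras of minors via Schur complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruns and Conca determined the divisor class group and the canonical class of the algebra $A_t$ generated by the $t$-minors of a generic $m\times n$ matrix, and the canonical class of the corresponding Rees algebra. We give a short proof. After one minor is inverted, $A_t$ becomes the Segre product of two polynomial rings, in $t^2$ and $(m-t)(n-t)$ variables, with some further variables adjoined. The Gorenstein criterion $mn=t(m+n)$ says that these two numbers are equal. The Rees algebra is treated with the Smith normal form and one Jacobian.

## 1. The theorem

Let $K$ be a field, $X$ an $m\times n$ matrix of indeterminates, and $S=K[X]$. Assume $1\le t<m\le n$. Let $I_i\subset S$ be the ideal of $i$-minors, and put
$$
h_i=(m-i+1)(n-i+1)=\operatorname{ht}I_i,\qquad e_i=t-i+1 .
$$
The Rees algebra and the algebra of minors are the subalgebras
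$$
\mathcal R_t=S[I_tT],\qquad A_t=K[\mu T:\ \mu\text{ a $t$-minor of }X]
$$
of $S[T]$. For $1\le i\le t$, let $\gamma_i$ be the order valuation of the regular local ring $S_{I_i}$, so that $I_i^{(k)}=\{f\in S:\gamma_i(f)\ge k\}$. Extend it to $S[T]$, and hence to $K(X,T)$, by
$$
\gamma_i\Bigl(\sum_k f_kT^k\Bigr)=\min_k\bigl(\gamma_i(f_k)-ke_i\bigr).
$$

Let $R$ and $A$ be the normalizations of $\mathcal R_t$ and $A_t$. The characteristic of $K$ is *non-exceptional* if it is $0$ or greater than $\min(t,m-t,n-t)$. In that case $\mathcal R_t$ and $A_t$ are normal and Cohen–Macaulay by the earlier papers [B, BC1], so $R=\mathcal R_t$ and $A=A_t$. This is the setting in which Bruns and Conca [BC2] proved the following theorem.

**Theorem.** *Let $K$ be any field.*

**(a)** *The ideals $P_i=\{F\in R:\gamma_i(F)>0\}$, $1\le i\le t$, are primes of height one. Their classes form a basis of $\operatorname{Cl}(R)$, and*
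$$
[\omega_R]=\sum_{i=1}^t\bigl(2-(m-i+1)(n-i+1)+t-i\bigr)[P_i].
$$
*When $R=\mathcal R_t$, this equals $[I_tR]+\sum_i(1-\operatorname{ht}I_i)[P_i]$.*

**(b)** *Suppose that $t>1$ and $(m,n)\ne(t+1,t+1)$. Let $f$ be a $(t+1)$-minor and $\mathfrak q=fS[T]\cap A$. Then $\mathfrak q$ is a prime of height one, $\operatorname{Cl}(A)$ is free with basis $[\mathfrak q]$, and*
$$
[\omega_A]=(mn-tm-tn)[\mathfrak q].
$$

**(c)** *Under the hypotheses of (b), and in non-exceptional characteristic, $A_t$ is Gorenstein if and only if $mn=t(m+n)$.*

### Previous proofs

The class group in (a) is due to Bruns [B]. The proof of the remaining statements in [BC2], presented again in [BC3], starts from the straightening law and the primary decomposition of the powers of $I_t$. It describes the initial algebras by means of the Knuth–Robinson–Schensted correspondence, finds their canonical modules, and lifts these through a Sagbi deformation.

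The simplest earlier proof I know is that of Bruns and Restuccia [BR], which also applies to other ideals. It starts from the same primary decomposition. For (a), it shows that canonical modules commute with subintersections. This reduces the problem to powers of a maximal ideal, where results of Herzog–Vasconcelos and Goto–Watanabe apply. For (b), it determines $\operatorname{Cl}(A_t)$ by comparison with a Veronese ring. It then obtains $\omega_{A_t}$ from $\omega_{\mathcal R_t}$ through an Ext sequence, and adds up the classes of the factors of a certain product of minors.

### What is new

The contribution of this paper is the proof. Its main point is the identification of a localization of $A_t$ with a Segre product (Lemma 2), which I have not found in the literature. It gives the class group, its generator and the canonical class together. It also explains the hypotheses in (b): they say that each factor of the Segre product has at least two variables.

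The proofs of (a) and (b) use no straightening law, primary decomposition of powers, Gröbner basis, or previously known formula for a canonical class. The theorem of [B, BC1], which both earlier proofs also assume, is used only to identify $R,A$ with $\mathcal R_t,A_t$ and to deduce (c) from (b). The proof occupies Sections 3 and 4. Section 5 also recovers the explicit canonical ideals of [BC2].

Several ingredients have precedents. The statement of Lemma 1 is known [DEP, B], and the Smith normal form is a familiar tool for valuations on spaces of matrices [D]. Formula (2) is the usual discrepancy computation for a blow-up. Differential forms are used in [BR] to prove the subintersection theorem. The elements $F_i$ in Section 3 are a variant of those in [BC2, Lemma 2.2]. Lemma 4 is classical [BH, §7.3]. All the statements we need from this list are proved below.

## 2. Standard facts

We use that minors of $X$ are irreducible and that the ideals $I_i$ are prime [BV]. We also use three general facts about a normal domain $B$ of finite type over $K$.

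**(F1)** Suppose $B$ is the intersection of a set of discrete valuation rings of its fraction field, and each nonzero element is a unit in almost all of them. Then the localizations of $B$ at its height one primes are exactly the members that cannot be omitted [M, Theorem 12.3].

**(F2)** (Nagata) For $0\neq s\in B$, the map $\operatorname{Cl}(B)\to\operatorname{Cl}(B[1/s])$ is onto. Its kernel is generated by the classes of the height one primes containing $s$ [F, §7]. In particular, it is an isomorphism if $s$ is a prime element.

**(F3)** The canonical module $\omega_B$ is reflexive of rank one and commutes with localization. On the smooth locus it is the module of differential forms of top degree (see [H, III.7] and the discussion in [BR, §2]). Hence, if $B$ is smooth at all height one primes $P$ and $\eta\ne0$ is a rational form of top degree, then
$$
\omega_B\cong\{F: v_P(F)\ge-\operatorname{ord}_P\eta\text{ for all }P\},
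\qquad
[\omega_B]=-\sum_P(\operatorname{ord}_P\eta)[P].
$$
In both of our applications of this formula, every $B_P$ is a localization of a polynomial ring over $K$, so smoothness is automatic.

We write $\delta_j$ for the upper left $j$-minor of $X$, with $\delta_0=1$. For a list $u$ of functions, $du$ denotes the wedge product of their differentials.

## 3. The Rees algebra

### Coordinates for $\gamma_i$

Fix $i\le t$, and write $h=h_i$ and $e=e_i$. Let $u$ be the list of entries of $X$ that lie in one of the first $i-1$ rows or columns. Let $y_1,\dots,y_h$ be the entries of the Schur complement of the upper left block of size $i-1$. Thus the $y_k$ are the remaining entries of $X$, translated by elements of $K[u,1/\delta_{i-1}]$.

We have $S[1/\delta_{i-1}]=K[u,1/\delta_{i-1}][y]$, and block elimination shows that $I_i$ extends to the ideal $(y)$. So $S_{I_i}=K(u)[y]_{(y)}$. Consequently, **on $K(u)[y,T]$ the valuation $\gamma_i$ is the least weight of a monomial, where each $y_k$ has weight $1$ and $T$ has weight $-e$.**

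For $j<i$ we have $\delta_j\in K[u]$. For $j\ge i$, the quotient $\delta_j/\delta_{i-1}$ is a $(j-i+1)$-minor of the Schur complement. Since $\gamma_i$ is invariant under permutations of rows and columns,
$$
\gamma_i(\mu)=\max(j-i+1,0)\quad\text{for every $j$-minor }\mu. \tag{1}
$$

Now put $y'_k=y_k/y_1$ for $k\ge2$, and $T'=y_1^eT$. A monomial of weight $r$ becomes $y_1^r$ times a monomial in $y',T'$, and distinct monomials remain distinct. So $\gamma_i$ is the $y_1$-adic valuation of the polynomial ring $K[u,y_1,y',T']$. In these coordinates,
$$
\eta:=dX\wedge dT=\pm\,du\wedge dy\wedge dT
=\pm\,y_1^{\,h-1-e}\;du\wedge dy_1\wedge dy'\wedge dT'. \tag{2}
$$

**Lemma 1.** $R=\{F\in S[T]:\gamma_i(F)\ge0\text{ for }i=1,\dots,t\}$.

*Proof.* The right side is integrally closed in $K(X,T)$, and it contains $\mathcal R_t$ by (1). So it contains $R$. It is spanned by elements $gT^k$ with $g\in S$ and $\gamma_i(g)\ge ke_i$ for all $i\le t$. We show that such an element lies in $R$.

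Let $M$ and $N$ be matrices of new variables, of sizes $m\times m$ and $m\times n$. With further variables $\lambda_1,\dots,\lambda_m$, define
$$
\varphi:S\to K[M,N,\lambda],\qquad
X\mapsto M\operatorname{diag}(\lambda_1,\ \lambda_1\lambda_2,\ \dots,\ \lambda_1\cdots\lambda_m)\,N .
$$
When $\lambda_i=0$, the values of this product over $\overline K$ are exactly the matrices of rank less than $i$. Thus $\varphi^{-1}((\lambda_i))=I_i$ by the Nullstellensatz. So $\varphi$ induces a local homomorphism $S_{I_i}\to K[M,N,\lambda]_{(\lambda_i)}$, and therefore $\lambda_i^{ke_i}$ divides $\varphi(g)$. Hence $\pi^k$ divides $\varphi(g)$, where $\pi=\prod_{i\le t}\lambda_i^{e_i}$ is the product of the first $t$ diagonal entries.

Let $V$ be the localization of $R$ at a height one prime. The Smith normal form of $X$ over the discrete valuation ring $V$ gives a $K$-algebra map $\psi:K[M,N,\lambda]\to V$ such that $\psi\varphi$ is the inclusion $S\subset V$ and $I_tV=\psi(\pi)V$. Since $I_tT\subset V$, we have $\psi(\pi)T\in V$, and so
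$$
gT^k\in(\psi(\pi)T)^kV\subset V .
$$
The intersection of all these rings $V$ is $R$. ∎

### Proof of (a)

By Lemma 1, $R$ is the intersection of the rings $S[T]_{(g)}$, for $g$ irreducible, and the valuation rings of $\gamma_1,\dots,\gamma_t$. By (F1), every localization of $R$ at a height one prime is on this list. Conversely, every ring on the list is such a localization:

* Given $g$, choose a $t$-minor $\mu$ not divisible by $g$. Then $R[1/\mu]=S[T][1/\mu]$, so $S[T]_{(g)}$ is a localization of $R$.
* Put $F_i=\delta_{i-1}^{2}\,\delta_{t+1}^{\,t-i}\,T^{\,t-i+1}\in S[T]$. By (1), $\gamma_j(F_i)=|i-j|-1$ for $1\le i,j\le t$. This is negative only for $j=i$, so $\gamma_i$ cannot be omitted.

Thus the height one primes of $R$ are $P_1,\dots,P_t$ and the primes $Q_g=gS[T]\cap R$. Since $\operatorname{div}(g)=Q_g+\sum_i\gamma_i(g)P_i$, the classes $[P_i]$ generate $\operatorname{Cl}(R)$. They are independent, because a rational function whose divisor involves only the $P_i$ is a unit of $S[T]$, and hence a constant.

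The form $\eta$ has order $0$ along each $Q_g$. By (2), it has order $h_i-1-e_i$ along $P_i$. So (F3) gives
$$
\omega_R\cong\{F\in S[T]:\gamma_i(F)\ge e_i+1-h_i\text{ for all }i\le t\},
\qquad
[\omega_R]=\sum_{i=1}^t(e_i+1-h_i)[P_i]. \tag{3}
$$
This is the first formula.

If $R=\mathcal R_t$, then $I_tR=\{F\in S[T]:FT\in R\}=\bigcap_iP_i^{(e_i)}$ by Lemma 1. So $[I_tR]=\sum_ie_i[P_i]$, which gives the second formula. ∎

## 4. The algebra of minors

Assume the hypotheses of (b). They say precisely that
$$
a:=t^2\ge2\qquad\text{and}\qquad b:=(m-t)(n-t)\ge2 .
$$
Put $\delta=\delta_t$ and $s=\delta T\in A_t$. Grade $S[T][1/s]$ by $\deg x_{ij}=1$ and $\deg T=-t$. The generators $x_{ij}$ and $\mu T$ of $\mathcal R_t$ have degrees $1$ and $0$, so $A_t$ is the degree zero part of $\mathcal R_t$.

Write $X=\begin{pmatrix}X_1&X_2\\X_3&X_4\end{pmatrix}$ with $X_1$ of size $t\times t$, and put
$$
W=X_1^{-1},\qquad L=X_3W,\qquad U=WX_2,\qquad Z=X_4-X_3WX_2 .
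$$
Then
$$
X=\begin{pmatrix}1&0\\L&1\end{pmatrix}
\begin{pmatrix}W^{-1}&0\\0&Z\end{pmatrix}
\begin{pmatrix}1&U\\0&1\end{pmatrix},
\qquad T=s\det W. \tag{4}
$$
Let $w_1,\dots,w_a$ be the entries of $W$. Let $z_1,\dots,z_b$ be those of $Z$, starting with the upper left entry $z_1=\delta_{t+1}/\delta$. Set
$$
E=K[L,U,s^{\pm1}],\qquad \Pi=E[w_1,\dots,w_a,z_1,\dots,z_b].
$$
By (4), $\Pi[1/T]=S[T][1/s]$. In particular, $s$ and the $mn$ entries of $L,U,W,Z$ are algebraically independent.

The elements of $E$ have degree $0$, the $w_i$ have degree $-1$, and the $z_j$ have degree $1$. So the degree zero part of $\Pi$ is the Segre product
$$
C=E[\,w_iz_j:\ 1\le i\le a,\ 1\le j\le b\,].
$$
It is normal, being the degree zero part of a normal graded domain.

**Lemma 2.** $A_t[1/s]=C$.

*Proof.* The ring $A_t[1/s]$ is generated by $s^{\pm1}$ and the quotients $\mu/\delta$, where $\mu$ is a $t$-minor of $X$. By Cramer's rule, the entries of $L$ and $U$ are such quotients up to sign. So $E\subset A_t[1/s]$.

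The two outer matrices in (4) are invertible over $E$. By the Cauchy–Binet formula, the $t$-minors of $X$ and those of $\operatorname{diag}(W^{-1},Z)$ therefore span the same $E$-module. A nonzero $t$-minor $\nu$ of the latter matrix is a $(t-k)$-minor of $W^{-1}$ times a $k$-minor of $Z$, for some $k\ge0$. Jacobi's formula for the minors of an inverse matrix gives
$$
\nu/\delta=\pm\,(\text{a $k$-minor of }W)\cdot(\text{a $k$-minor of }Z).
$$
These elements generate $A_t[1/s]$ over $E$. They all lie in $C$, and those with $k=1$ are, up to sign, all the products $w_iz_j$. ∎

**Lemma 3.** *We have $A=S[T]\cap C$ and $A[1/s]=C$, and $s$ is a prime element of $A$.*

*Proof.* Both $S[T]$ and $C$ are normal, so $A\subset S[T]\cap C$. With Lemma 2 this gives $A[1/s]=C$.

Conversely, let $F\in S[T]\cap C$. Then $s^kF\in A_t$ for some $k$. Since $\gamma_i(s)=0$ for all $i\le t$, Lemma 1 shows that $F$ is integral over $\mathcal R_t$. The degree zero part of an integral equation shows that $F$ is integral over $A_t$. So $F\in A$.

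Finally, suppose $F\in A$ is divisible by $\delta$ in $S[T]$. As $F$ has degree zero, its coefficient of $T^0$ is a constant divisible by $\delta$, hence zero. So $F/s\in S[T]\cap C=A$. Thus $sA=\delta S[T]\cap A$, which is a prime ideal. ∎

**Lemma 4.** *The ideal $\mathfrak b_1=z_1\Pi\cap C$ is a prime of height one, $\operatorname{Cl}(C)$ is free with basis $[\mathfrak b_1]$, and $[\omega_C]=(b-a)[\mathfrak b_1]$.*

*Proof.* For $k=1,2$, put $\mathfrak a_k=w_k\Pi\cap C$ and $\mathfrak b_k=z_k\Pi\cap C$. Testing on the products $w_kz_l$ shows that these four primes are pairwise incomparable. Since $w_kz_lC=\mathfrak a_k\cap\mathfrak b_l$, they have height one, and $\operatorname{div}(w_kz_l)=\mathfrak a_k+\mathfrak b_l$.

For $k=1,2$, the ring
$$
C_k=C[1/(w_kz_k)]=E\bigl[(w_kz_k)^{\pm1},\ w_i/w_k\ (i\ne k),\ z_j/z_k\ (j\ne k)\bigr]
$$
is a localization of a polynomial ring. Its module of top forms is generated by
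$$
\eta_k=dL\wedge dU\wedge ds\wedge d(w_kz_k)\wedge\bigwedge_{i\ne k}d(w_i/w_k)\wedge\bigwedge_{j\ne k}d(z_j/z_k).
$$

Since $C_1$ is factorial, $[\mathfrak a_1]$ and $[\mathfrak b_1]$ generate $\operatorname{Cl}(C)$ by (F2). The relations between them are the divisors of the units of $C_1$. Each such unit is a unit of $E$ times a power of $w_1z_1$. So all relations are multiples of $[\mathfrak a_1]+[\mathfrak b_1]=0$, and $[\mathfrak b_1]$ is a basis.

The usual change of charts on projective space gives
$$
\bigwedge_{i\ne1}d(w_i/w_1)=\pm(w_1/w_2)^{-a}\bigwedge_{i\ne2}d(w_i/w_2),
$$
and similarly for the $z_j$. Together with $w_1z_1=(w_1/w_2)(z_1/z_2)\,w_2z_2$, this yields
$$
\eta_1=\pm(w_1/w_2)^{1-a}(z_1/z_2)^{1-b}\,\eta_2 .
$$
The primes $\mathfrak a_1$ and $\mathfrak b_1$ survive in $C_2$, where they are generated by $w_1/w_2$ and $z_1/z_2$. All other height one primes survive in $C_1$. Hence $\operatorname{div}(\eta_1)=(1-a)\mathfrak a_1+(1-b)\mathfrak b_1$. By (F3),
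$$
[\omega_C]=(a-1)[\mathfrak a_1]+(b-1)[\mathfrak b_1]=(b-a)[\mathfrak b_1].\qquad∎
$$

### Proof of (b) and (c)

After permuting rows and columns, we may assume $f=\delta_{t+1}=\delta z_1$. The prime $f$ of $S[T]$ does not divide $s$, and the prime $z_1$ of $\Pi$ does not divide $T=s\det W$. Therefore
$$
\mathfrak q=fS[T][1/s]\cap A=z_1\Pi[1/T]\cap A=\mathfrak b_1\cap A .
$$
Since $C=A[1/s]$, the prime $\mathfrak q$ has height one.

By Lemma 3 and (F2), localization is an isomorphism $\operatorname{Cl}(A)\to\operatorname{Cl}(C)$. It sends $[\mathfrak q]$ to $[\mathfrak b_1]$ and $[\omega_A]$ to $[\omega_C]$. Now (b) follows from Lemma 4, because
$$
b-a=(m-t)(n-t)-t^2=mn-tm-tn .
$$

In non-exceptional characteristic, $A_t=A$ is a Cohen–Macaulay $K$-algebra, positively graded by the degree in $T$. So it is Gorenstein if and only if $\omega_A\cong A$, that is, if and only if $[\omega_A]=0$. This proves (c). ∎

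## 5. Complements

This section is not needed for the Theorem.

### Explicit canonical ideals

The matrix $X$ has $m+n-1$ full diagonals parallel to the main one. Let $D$ be the product of the minors that have these as their main diagonals. By (1), the value of $\gamma_i$ on such a minor is the number of its diagonal entries outside the first $i-1$ rows and columns. Hence $\gamma_i(D)=h_i$. Multiplying the module in (3) by $DT$ gives
$$
\omega_R\cong\{F\in DT\,S[T]:\ \gamma_i(F)\ge1\text{ for }i=1,\dots,t\}.
$$
This is the first half of [BC2, Theorem 5.1]. The second half, and the relation in [BC2, Theorem 2.10], are as follows.

**Proposition.** *Under the hypotheses of (b),*
$$
\omega_A\cong J:=\{F\in DT\,S[T]:\ F\text{ is homogeneous of degree }0,\ \gamma_2(F)\ge1\}.
$$
*Moreover, $\mathfrak p=\{F\in A:\gamma_2(F)\ge1\}$ is divisorial, of class $-t[\mathfrak q]$.*

*Proof.* **Step 1.** Let $G\in\Pi$ be nonzero and homogeneous of degree $c$. Then $G\Pi\cap C=G\Pi_{-c}\cong\Pi_{-c}$. This module is isomorphic to $z_1^c\Pi\cap C=\mathfrak b_1^{(c)}$ if $c\ge0$, and to $w_1^{-c}\Pi\cap C=\mathfrak a_1^{(-c)}$ if $c\le0$. So $G\Pi\cap C$ is divisorial of class $c[\mathfrak b_1]$, and its contraction $G\Pi\cap A$ is divisorial of class $c[\mathfrak q]$.

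**Step 2.** Let $v$ be the valuation of the prime element $T=s\det W$ of $\Pi$. We claim that $v$ agrees with $v':=\gamma_2-\deg$ on nonzero homogeneous elements of $S[T]$.

We have $v'(T)=1$, and $v'(\mu)=-1$ for every minor $\mu$ of positive size, by (1). Up to sign, each entry of $L,U,W,Z$ is a quotient of two such minors. So $v'$ vanishes on these entries and on $s$. Hence $v'\ge0$ on homogeneous elements of $\Pi$, and factoring out powers of $T$ gives $v'\ge v$.

By (4) and the formulas of Cauchy–Binet and Jacobi, $\mu T\in\Pi$ for every minor $\mu$. So for minors of positive size, $-1\le v(\mu)\le v'(\mu)=-1$. Thus $v=v'$ on the coordinates $u,y,T$ of Section 3 for $i=2$. A homogeneous element of $S[T]$ is a linear combination of Laurent monomials of equal degree in these coordinates, and its value under $v'$ is the minimum of their values. Hence $v\ge v'$, which proves the claim.

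**Step 3.** By Step 2, $\mathfrak p=T\Pi\cap A$. By Step 1, its class is $-t[\mathfrak q]$.

Now take $G=DT^{m+n}$. Then $\deg G=mn-t(m+n)$ and $v(G)=1$; in particular $G\in\Pi$. Since $t<m$, the polynomial $D$ is coprime to $s$. So an element $F\in S[T]$ of degree zero lies in $G\Pi$ if and only if $D$ divides $F$ in $S[T]$ and $\gamma_2(F)\ge1$. Such an $F$ has zero constant term, so it is also divisible by $T$. Since $A=S[T]\cap C$, we get $J=G\Pi\cap A$. By Step 1 and (b), $J\cong\omega_A$. ∎

### Local structure in every characteristic

By symmetry, Lemma 2 applies to every $t$-minor. So, under the hypotheses of (b), the complement of the vertex in $\operatorname{Spec}A_t$ is covered by open sets isomorphic to
$$
\mathbb G_m\times\mathbb A^{t(m+n-2t)}\times\operatorname{Cone}\bigl(\mathbb P^{a-1}\times\mathbb P^{b-1}\bigr).
$$
The cone over the Segre variety is normal and Cohen–Macaulay, and its only singular point is its vertex [BH, §7.3]. Thus, even in exceptional characteristic, $A_t$ can fail to be normal or Cohen–Macaulay only at its irrelevant maximal ideal. In every characteristic its singular locus has dimension $t(m+n-2t)+1$. In characteristic zero the singular locus was determined in [BC4].
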